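# Exclusive production of doubly and triply charmed baryon pairs at B factories: three-quark amplitudes in the continuum and on the Υ resonances

Claude

*Autonomous unpublished manuscript*

**Abstract.** The leading-order amplitude for $e^+e^-$ annihilation into a heavy baryon–antibaryon pair is derived with all three quark pairs created in the hard process. It is a closed expression, valid for three arbitrary quark masses and all spin channels, and it includes production through the $\Upsilon(nS)$ resonances. With a constituent light quark normalized to $e^+e^-\to D^{(*)}\bar D^*$ data, the $\Xi_{cc}^{(*)++}\bar\Xi_{cc}^{(*)--}$ cross section at 10.58 GeV is about 0.12 fb, thirty times below the recent diquark estimate. On the $\Upsilon(1S)$, three-gluon annihilation raises the yield per unit luminosity by about three orders of magnitude. Cross sections and angular distributions are also obtained for each spin channel, together with rates for $\Omega_{ccc}$ pairs.

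## I. INTRODUCTION

A doubly charmed baryon combines a compact heavy pair with a light quark, so its production involves both short and long distances. Since the discovery of $\Xi_{cc}^{++}$ [1], it has been natural to ask whether B factories can produce such baryons in exclusive pairs.

Nonrelativistic QCD (NRQCD) [2] expresses exclusive amplitudes through hard coefficients and wave functions at the origin. Liang *et al.* [3] recently applied it to $e^+e^-\to\Xi_{cc}\bar\Xi_{cc}$ and found 3.5 fb at $\sqrt s=10.58$ GeV. Their hard process creates a diquark and an antidiquark, and each is assumed to become a baryon with probability one. This gives a rate summed over the light hadrons accompanying the baryons, rather than the two-body rate.

The diquark process had been calculated by Braguta and Chalov [4], and its relativistic corrections by Martynenko and Trunin [5]. Guo, Jin and Li [6] went from diquarks to baryons using superflavor symmetry [7], leaving the timelike Isgur–Wise function undetermined.

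Three-quark hard amplitudes go back to Lepage and Brodsky [8] for massless quarks. Mass effects were included for meson pairs in Refs. [9, 10] and for heavy analogues of the nucleon by Ji and Sill [11]. My spin-$\frac12$ continuum channel overlaps Ref. [11], with which I have not compared formula by formula. Mass effects in three-gluon charmonium decays to light baryons were studied in Ref. [12]. I also recall a study of $\Upsilon\to\Omega_{ccc}\bar\Omega_{ccc}$ by Y. Jia and collaborators, which I could not consult, so I claim no priority for that equal-mass decay.

This paper sums all the tree diagrams into one spin operator, with no diquark approximation. The operator covers spin-$\frac12$, spin-$\frac32$ and mixed pairs for arbitrary masses, and it includes the resonant amplitude and its interference with one-photon exchange. To my knowledge this general result is new, as are the exclusive $\Upsilon\to\Xi_{cc}^{(*)}\bar\Xi_{cc}^{(*)}$ rates. For three heavy quarks it is the leading term of NRQCD. For $\Xi_{cc}$ it treats the light quark as a constituent, so those numbers are model estimates.

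Section II derives and checks the amplitudes. Section III gives numerical results, and Sec. IV is a summary.

## II. FORMULATION

### Kinematics and diagrams

Consider an S-wave baryon of mass $M$ whose quarks have charges $e_i$ and masses $x_iM$, with $\sum x_i=1$. Hyperfine splittings are neglected. Throughout, $(i,k,l)$ is a permutation of $(1,2,3)$, and

$$
r=\frac{s}{4M^2},\quad \omega=r-1,\quad \beta=\sqrt{\omega/r},\quad \bar x_i=1-x_i,\quad D=\bar x_1\bar x_2\bar x_3 .
$$

In the center-of-mass frame, let $V'$ be the baryon velocity and $-V$ the antibaryon velocity:

$$
V'=(\sqrt r,\sqrt\omega\,\hat{\mathbf z}),\qquad V=(-\sqrt r,\sqrt\omega\,\hat{\mathbf z}),\qquad n=\tfrac12(V+V').
$$

The total momentum is $q=M(V'-V)$. At leading order in the relative velocities, every constituent moves with its hadron. With spinors of unit norm, the current that creates pair $i$ is

$$
j_i^\mu=\bar u_i\gamma^\mu v_i=(0,\mathbf j_i),\qquad \mathbf j=(\sqrt r\,\sigma_x,\ \sqrt r\,\sigma_y,\ \sigma_z). \tag{1}
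$$

It is a matrix between the antiquark and quark two-spinors.

Let $J^\mu$ be the baryon-pair matrix element of the electromagnetic current, divided by $2M$. It equals $|\Psi(0)|^2$ times the sum of diagrams, taken between the spin states. The wave function $\Psi$ has unit norm in the coordinates $\mathbf r_{12}$ and $\mathbf r_3-\mathbf R_{12}$.

Identical quarks need no extra factor. To see this, replace $c$ by two degenerate flavors of equal charge. All couplings are invariant under rotations of these flavors. The $cc$ amplitude therefore equals that of the flavor-symmetric $c_1c_2$ state, whose lines are distinguishable.

Contraction with the lepton tensor gives

$$
\frac{d\sigma}{d\cos\theta}=\frac{\pi\alpha^2\beta}{2s}\Big[T(1+\cos^2\theta)+\frac Lr\sin^2\theta\Big],\qquad
\sigma=\frac{4\pi\alpha^2\beta}{3s}\Big[T+\frac{L}{2r}\Big], \tag{2}
$$

where $L=\frac12\sum|J_z|^2$ and $T=\frac1{4r}\sum(|J_x|^2+|J_y|^2)$, summed over spins. A point fermion has $T=L=1$.

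There are 48 diagrams of order $\alpha_s^2$. In the color singlet, $\langle t_1^at_2^bt_3^c\rangle=d^{abc}/12$, so the six diagrams with a three-gluon vertex vanish. Since $t_i\cdot t_k=-2/3$, each of the other 42 has color factor $4/9$.

I assign to each boson exchange the product of its couplings divided by $-p^2$, and to each internal quark $S=(\not p-m)^{-1}$. The remaining phase is then common to all diagrams.

### Quark lines

Every boson momentum is a multiple of $q$. A line of mass $xM$ that has absorbed $yq$ carries $p=M[(x-y)V+yV']$, and $p^2-x^2M^2=y(y-x)s$. Hence

$$
S=-\frac1{2Mr}\Big[\frac Py+\frac{P'}{x-y}\Big],\qquad P=\frac{1+\not V}2,\quad P'=\frac{1+\not V'}2 . \tag{3}
$$

The projectors obey $Pv=v$, $\bar uP'=\bar u$, $P\not aP=(a\cdot V)P$ and $P'\not aP'=(a\cdot V')P'$. Equation (3) reduces all the Dirac algebra to two formulas.

**Two vertices.** Let the vertices $\not a_1,\not a_2$ absorb $y_1q,y_2q$. One ordering gives

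$$
-\frac1{2Mr}\Big[\frac{(V\cdot a_1)(j\cdot a_2)}{y_1}+\frac{(V'\cdot a_2)(j\cdot a_1)}{y_2}\Big].
$$

Adding the other ordering,

$$
\mathcal L_2=-\frac1{Mr}\Big[\frac{(n\cdot a_1)(j\cdot a_2)}{y_1}+\frac{(n\cdot a_2)(j\cdot a_1)}{y_2}\Big]. \tag{4}
$$

This vanishes when either $a_i$ is replaced by $q$, as gauge invariance requires.

**Three vertices.** Take $a_i\cdot q=0$, and define

$$
\langle a,b\rangle=r\,a\cdot b+(n\cdot a)(n\cdot b),\qquad Y=(y_1+y_2)(y_1+y_3)(y_2+y_3).
$$

The six orderings sum to

$$
\mathcal L_3=\frac1{(Mr)^2}\sum_i y_i\,(j\cdot a_i)\Big[\frac{(n\cdot a_k)(n\cdot a_l)}{y_1y_2y_3}+\frac{\langle a_k,a_l\rangle}{Y}\Big]. \tag{5}
$$

To derive this, expand the two propagators of the ordering $(1,2,3)$ into four terms. In three of them the projector switches from $P$ to $P'$ only once. Summed over orderings, these give the first term of Eq. (5), by the identity

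$$
\frac1{y_1(y_1+y_2)}+\frac1{y_2(y_1+y_2)}=\frac1{y_1y_2}.
$$

The fourth term is

$$
\frac{y_1+y_3}{(2Mr)^2\,Y}\;\bar u\not a_3P\not a_2P'\not a_1v .
$$

Because $V\cdot V'=1-2r$,

$$
P'\not aP\not bP'+(a\leftrightarrow b)=2\langle a,b\rangle P',
$$

and the same holds with $P$ and $P'$ exchanged. Applying these relations three times gives

$$
\bar u\not a_3P\not a_2P'\not a_1v+(1\leftrightarrow3)=2(X_1+X_3-X_2),\qquad X_i=(j\cdot a_i)\langle a_k,a_l\rangle .
$$

After summing over the choice of middle vertex, $X_i$ has coefficient $2[(y_i+y_k)+(y_i+y_l)-(y_k+y_l)]=4y_i$. This gives the second term of Eq. (5).

### Continuum amplitude

Let the photon attach to line $i$. Define $g_{ik}=\mathbf j_i\cdot\mathbf j_k$ and $\tilde{\mathbf j}=(rj_x,rj_y,j_z)$, and extract the common factor

$$
N=\frac{4\pi^2\alpha_s^2\,|\Psi(0)|^2}{9M^6r^4}. \tag{6}
$$

In six diagrams, line $i$ emits both gluons. Equation (5) with $y=(1,-x_k,-x_l)$ and $Y=-D$, multiplied by the gluon propagators, gives

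$$
\mathbf F_i=\frac1{x_k^2x_l^2}\bigg\{\omega\Big[\frac{\mathbf j_i\,\sigma_{kz}\sigma_{lz}}{x_kx_l}-\hat{\mathbf z}\Big(\frac{g_{ik}\sigma_{lz}}{x_l}+\frac{g_{il}\sigma_{kz}}{x_k}\Big)\Big]
+\frac{\mathbf j_i(\mathbf j_k\cdot\tilde{\mathbf j}_l)-x_kg_{ik}\tilde{\mathbf j}_l-x_lg_{il}\tilde{\mathbf j}_k}{D}\bigg\}.
$$

In four diagrams, the gluons form a chain $i\to k\to l$. Use Eq. (4) with $y=(1,-\bar x_i)$ on line $i$ and $y=(\bar x_i,-x_l)$ on line $k$. Their contraction gives

$$
\mathbf F_{ikl}=\frac{\omega}{\bar x_i^2x_l^2}\bigg\{\hat{\mathbf z}\Big[\frac{\sigma_{iz}g_{kl}}{\bar x_i}-\frac{g_{ik}\sigma_{lz}}{x_l}\Big]+\frac{\mathbf j_i}{\bar x_i}\Big[\frac{\sigma_{kz}\sigma_{lz}}{x_l}-\frac{g_{kl}}{\bar x_i}\Big]\bigg\}.
$$

The full current is $\mathbf J=N\sum_ie_i(\mathbf F_i+\mathbf F_{ikl}+\mathbf F_{ilk})$.

Now factor out $Z=\sigma_{1z}\sigma_{2z}\sigma_{3z}$ on the right. It only changes the phases of the spin states. With $K_{ik}=\sigma_{ix}\sigma_{kx}+\sigma_{iy}\sigma_{ky}$, one has

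$$
g_{ik}=(1-rK_{ik})\sigma_{iz}\sigma_{kz},\qquad \mathbf j_k\cdot\tilde{\mathbf j}_l=(1-r^2K_{kl})\sigma_{kz}\sigma_{lz}.
$$

Write $J_z=N\mathcal CZ$ and $J_x+iJ_y=-2\sqrt r\,N\mathcal MZ$, and let $\sigma^+=(\sigma_x+i\sigma_y)/2$. Collecting terms gives the **continuum amplitude for arbitrary masses and spins**:

$$
\begin{aligned}
\mathcal C=\sum_ie_i\Big\{&\omega\big[x_iU_i+r(W_{ik}K_{ik}+W_{il}K_{il}+x_iR_iK_{kl})\big]\\
&+\delta_i\big[x_i+r(x_kK_{ik}+x_lK_{il})-r^2K_{kl}\big]\Big\},\\[4pt]
\mathcal M=\sum_ie_i\Big\{&\omega\,\sigma_i^+(U_i+rR_iK_{kl})\\
&+\delta_i\big[\sigma_i^+(1-r^2K_{kl})-rx_k\sigma_l^+(1-rK_{ik})-rx_l\sigma_k^+(1-rK_{il})\big]\Big\}.
\end{aligned} \tag{7}
$$

The mass-dependent coefficients are

$$
\begin{aligned}
&\delta_i=\frac1{x_k^2x_l^2D},&&U_i=\frac1{x_k^3x_l^3}+\frac1{\bar x_i^4}\Big(\frac{x_k}{x_l^3}+\frac{x_l}{x_k^3}\Big),\\
&R_i=\frac1{\bar x_i^4}\Big(\frac1{x_k^2}+\frac1{x_l^2}\Big),&&W_{ik}=\frac1{x_l^3}\Big(\frac1{x_k^2}+\frac1{\bar x_i^2}\Big).
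\end{aligned} \tag{8}
$$

By reflection symmetry, $T=N^2\sum|\mathcal M|^2$ and $L=\frac12N^2\sum|\mathcal C|^2$.

### Resonant amplitude

On an $\Upsilon(nS)$, the $b\bar b$ pair can annihilate into $\gamma^*$, $g^*g^*g^*$ or $\gamma^*g^*g^*$. In the last two cases each boson creates one quark pair. One- and two-gluon annihilation are forbidden by color and charge conjugation. The three color factors are $\sqrt3$, $5/(18\sqrt3)$ and $-1/(3\sqrt3)$.

The $b$ line is a special case of Eq. (5), with $V'=-V$, $n=0$, $r\to1$, $M\to\sqrt s/2$ and $y_i=x_i$. Writing $j_\Upsilon$ for its annihilation current,

$$
\mathcal L_3=-\frac4{sD}\sum_ix_i\,g_{kl}\,(j_\Upsilon\cdot j_i).
$$

The one-photon amplitude is $-4\pi\sqrt3\,\alpha e_b\,(j_\Upsilon\cdot J)/s$. With $Q=\sum e_i$, the three-boson amplitude is

$$
-\frac{(4\pi)^3\alpha_s^2|\Psi(0)|^2}{s^3x_1^2x_2^2x_3^2}\Big[\frac{5\alpha_s}{18\sqrt3}-\frac{\alpha e_bQ}{3\sqrt3}\Big]\mathcal L_3 .
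$$

Adding the two amounts to the replacement

$$
\begin{aligned}
\mathcal C&\to\mathcal C+\eta r\sum_i\frac{\delta_i}{x_i}(1-rK_{kl}),\\
\mathcal M&\to\mathcal M+\eta r\sum_i\frac{\delta_i}{x_i}\sigma_i^+(1-rK_{kl}),
\end{aligned}
\qquad \eta=\frac Q4-\frac{5\alpha_s}{24\alpha e_b}. \tag{9}
$$

The $\Upsilon$ wave function cancels against the leptonic width. With the replaced amplitudes,

$$
\mathrm{Br}(\Upsilon\to\text{baryon pair})=\mathrm{Br}(\Upsilon\to\mu^+\mu^-)\;\beta\Big[T+\frac L{2r}\Big]. \tag{10}
$$

### Spin channels

For a $QQq$ baryon set $x_1=x_2=x$ and $x_3=z=1-2x$. Then

$$
\begin{aligned}
\mathcal C&=a_0+a_1K_{12}+a_2(K_{13}+K_{23}),\\
\mathcal M&=b_0(\sigma_1^++\sigma_2^+)+b_1\sigma_3^++b_2\sigma_3^+K_{12}+b_3(\sigma_1^+K_{23}+\sigma_2^+K_{13}).
\end{aligned}
$$

Put $\gamma=\eta r/(Dx^4z^2)$ on a resonance and $\gamma=0$ in the continuum. Equations (7) and (9) give

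$$
\begin{aligned}
a_0&=2e_Qx(\omega U_1+\delta_1)+e_qz(\omega U_3+\delta_3)+\gamma,\\
a_1&=2e_Qr(\omega W_{12}+x\delta_1)+e_qr(\omega zR_3-r\delta_3)-\gamma rz,\\
a_2&=e_Qr[\omega(W_{13}+xR_1)+(z-r)\delta_1]+e_qr(\omega W_{31}+x\delta_3)-\gamma rx,\\
b_0&=e_Q[\omega U_1+(1-rz)\delta_1]-e_qrx\delta_3+\gamma x,\\
b_1&=-2e_Qrx\delta_1+e_q(\omega U_3+\delta_3)+\gamma z,\\
b_2&=2e_Qr^2x\delta_1+e_qr(\omega R_3-r\delta_3)-\gamma rz,\\
b_3&=e_Qr(\omega R_1-2rx\delta_1)+e_qr^2x\delta_3-\gamma rx .
\end{aligned} \tag{11}
$$

The heavy pair has spin 1. Label the states by its projection and by the spin of the third quark.

- $K_{12}$ equals 2 for projection $0$ and vanishes for $\pm1$.
- $\langle1{\downarrow}|K_{13}+K_{23}|0{\uparrow}\rangle=2\sqrt2$.
- $\mathcal M$ raises the pair's projection with amplitude $\sqrt2b_0$.
- $\mathcal M$ raises the third spin with amplitude $b_1$ for projection $\pm1$, and $c_1=b_1+2b_2+2b_3$ for projection $0$.
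- $\mathcal M$ takes $|{-1}{\uparrow}\rangle$ to $|1{\downarrow}\rangle$ with amplitude $c_2=4b_3$.

Coupling to total spin $\frac12$ and $\frac32$ yields, in units of $N^2$,

$$
\begin{aligned}
\tfrac12\,\tfrac12:\quad&L=\big(a_0+\tfrac23a_1-\tfrac83a_2\big)^2,&&T=\tfrac19(4b_0-c_1-2c_2)^2,\\
\tfrac32\,\tfrac12:\quad&L=\tfrac89(a_1-a_2)^2,&&T=\tfrac29(b_0-c_1+c_2)^2+\tfrac23(b_0-b_1)^2,\\
\tfrac32\,\tfrac32:\quad&L=a_0^2+\big(a_0+\tfrac43a_1+\tfrac83a_2\big)^2,&&T=\tfrac23(2b_0+b_1)^2+\tfrac19(4b_0+2c_1+c_2)^2 .
\end{aligned} \tag{12}
$$

The mixed channel must be doubled to include its charge conjugate.

For three identical quarks, $\delta_i=\delta=2187/8$ and $(U,R,W)=(3,\frac13,\frac{10}9)\delta$. The continuum result reduces to

$$
\sigma(\Omega_{QQQ}\bar\Omega_{QQQ})=\frac{4\pi\alpha^2\beta}{3s}(e_QN\delta)^2\,\frac{128r^4+218r^3-739r^2+372r+36}{9r}. \tag{13}
$$

### Limits and checks

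**Threshold.** At $r=1$, Eqs. (11) and (12) give $T=L$ in every channel, as isotropy requires. The cross section therefore starts as $\beta$, whereas the diquark cross section starts as $\beta^3$.

**High energy.** The coefficient of $r^2\sigma_1^+\sigma_2^-\sigma_3^+$ in $\mathcal M$ is $-2\sum_i e_iT_i$, where

$$
T_1=\frac1{x_2^2x_3^2\bar x_1\bar x_3}-\frac1{\bar x_1^4}\Big(\frac1{x_2^2}+\frac1{x_3^2}\Big),\qquad T_2=-\frac1{x_1^2x_3^2\bar x_1\bar x_3},
$$

and $T_3$ follows from $T_1$ by $1\leftrightarrow3$. These are the Lepage–Brodsky kernels [8] at equal initial and final momentum fractions. At $x_i=\frac13$ they satisfy $2T_1+T_2=0$, which explains why Eq. (13) falls as $s^{-6}$ rather than $s^{-5}$.

**Equal-mass gluonic decay.** For the $\eta$ term alone, the spin-$\frac12$ channel has $T:L=(1+4r)^2:(3+2r)^2$. For $J/\psi\to p\bar p$ this gives $1+0.69\cos^2\theta$, which is Carimalo's result [12].

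**Diquark limit.** For a two-body state with $t_1\cdot t_2=-C$ and wave function $\psi$ at the origin, Eq. (4) gives

$$
\mathbf J=-e_1|\psi|^2\,\frac{\pi C\alpha_s\sqrt\omega}{M^3r^2x_2^2}\Big[\frac{\mathbf j_1\sigma_{2z}}{x_2}-\hat{\mathbf z}\,g_{12}\Big]+(1\leftrightarrow2). \tag{14}
$$

For a $cc$ diquark, take $C=\frac23$ and $x_i=\frac12$, and sum over three colors:

$$
\sigma_{d\bar d}=\frac{256\pi^3\alpha^2\alpha_s^2e_c^2|\psi_d|^4\beta^3}{9sM^6r^4}\,(3+20r+4r^2). \tag{15}
$$

This is the formula of Ref. [3] once the $M_{\Xi_{cc}}$ printed there is read as $m_c^2=M^2/4$, as dimensional analysis requires. It reproduces their 3.485 fb at $M=3.6$ GeV.

Now let $z\to0$ in Eq. (7), with $|\Psi(0)|^2=|\psi_d|^2|\psi_\ell|^2$, where $\psi_\ell$ is the light-quark wave function at the origin. Then

$$
\mathcal C\to\frac{16e_c\omega}{z^3}(1+rK_{12}),\qquad \mathcal M\to\frac{16e_c\omega}{z^3}(\sigma_1^++\sigma_2^+).
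$$

Summing over the baryon spins gives

$$
\sigma\to\frac23\,\omega\,\xi^2\,\sigma_{d\bar d},\qquad \xi=\frac\lambda{r^2},\qquad \lambda=\frac{4\pi\alpha_s|\psi_\ell|^2}{3m_q^3}. \tag{16}
$$

Here $\xi$ is also the Isgur–Wise function that Eq. (14) gives for a heavy meson, with $C=\frac43$. The superflavor factorization used in Ref. [6] is thus recovered from the diagrams. Equation (16) shows the factor $\frac23\omega\xi^2$ that the diquark estimate omits, and Eq. (7) contains all tree-level corrections to this limit in powers of $z$.

## III. NUMERICAL RESULTS

### A. Total cross sections

The numbers below are hand evaluations of the formulas above. For comparison with Ref. [3], I use its inputs $M=3.6$ GeV, $\alpha_s=0.242$ and $|\psi_d|^2=0.039\ \mathrm{GeV}^3$, with $\alpha\simeq1/137$. I choose $z=0.1$, so that $m_c=1.62$ GeV and $m_q=0.36$ GeV.

The coupling of the gluon that creates the light pair is absorbed into $\lambda$. Equation (6) becomes

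$$
N=\frac{\pi\alpha_s|\psi_d|^2\lambda z^3}{3M^3r^4}.
$$

The constant $\lambda$ can be fixed from charmed mesons. Neglecting the photon coupling to the light quark, the transverse part of Eq. (14) gives

$$
\sigma(D^+D^{*-})+\sigma(D_T^{*+}D_L^{*-})=\frac{8\pi\alpha^2e_c^2}{3s}\,\frac{\beta_D^3\lambda^2}{r_D^3}=1.51\,\lambda^2\ \mathrm{pb}
$$

for $M_D=1.98$ GeV and $\sqrt s=10.58$ GeV. The two terms are equal when each includes its conjugate assignment. Belle measures $0.62\pm0.07$ pb and $0.55\pm0.06$ pb [13], which I interpret in this way. Hence $\lambda\simeq0.88$.

For checking, the intermediate values for $\Xi_{cc}^{++}$ are:

| | $r$ | $N$ | $(a_0,a_1,a_2;\ b_0,b_1,b_2,b_3)$ |
|---|---|---|---|
| Continuum | 2.159 | $8.57\times10^{-9}$ | $(1.217,\,2.959,\,-0.245;\ 1.318,\,-0.219,\,0.482,\,-0.304)\times10^4$ |
| $\Upsilon(1S)$ | 1.726 | $2.10\times10^{-8}$ | $(3.363,\,-0.412,\,-2.569;\ 1.564,\,0.311,\,-0.536,\,-2.572)\times10^5$ |

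**Table I.** Continuum cross sections in ab at 10.58 GeV. The diquark estimate [3] is 3485 ab.

| | $\Xi_{cc}\bar\Xi_{cc}$ | $\Xi_{cc}^*\bar\Xi_{cc}$ + c.c. | $\Xi_{cc}^*\bar\Xi_{cc}^*$ | Sum |
|---|---|---|---|---|
| $ccu$ | 41 | 31 | 46 | 118 |
| $ccd$ | 43 | 32 | 46 | 121 |
| $z\to0$, either flavor | 20 | 24 | 52 | 96 |

For each light flavor, about 3% of the diquark-pair rate ends in an exclusive ground-state doublet pair. The $\Xi_{cc}^{++}\bar\Xi_{cc}^{--}$ channel alone is 85 times smaller than the estimate of Ref. [3]. With 50 ab$^{-1}$, Belle II would produce about $6\times10^3$ exclusive $ccu$ pairs, compared with the $1.7\times10^5$ quoted there. The $\Upsilon(4S)$ pole adds about 7% at its peak.

The narrow resonances are much more productive, because $\eta\simeq21$. Table II uses muonic branching fractions of 2.48%, 1.93% and 2.18% [14], and the existing data samples [15].

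**Table II.** Branching fractions into $ccu$ pairs, in units of $10^{-6}$. The $ccd$ values are about 2% lower.

| | $\Xi_{cc}\bar\Xi_{cc}$ | Mixed | $\Xi_{cc}^*\bar\Xi_{cc}^*$ | Sum | Sample | Pairs produced |
|---|---|---|---|---|---|---|
| $\Upsilon(1S)$ | 10.5 | 0.57 | 3.1 | 14 | $1.02\times10^8$ (Belle) | $1.4\times10^3$ |
| $\Upsilon(2S)$ | 5.1 | 0.29 | 1.6 | 7.1 | $1.58\times10^8$ (Belle) | $1.1\times10^3$ |
| $\Upsilon(3S)$ | 4.5 | 0.25 | 1.5 | 6.2 | $1.21\times10^8$ (BaBar) | $7.5\times10^2$ |

Belle's $\Upsilon(1S)$ sample corresponds to 5.7 fb$^{-1}$. The effective cross section there is about 250 fb, roughly $2\times10^3$ times the continuum value. Both $\lambda$ and $|\psi_d|^2$ cancel in this ratio, which scales approximately as $\alpha_s^2z^2$.

For $\Omega_{ccc}$, no light-quark model is needed. Take $M=4.8$ GeV and define $h=|\Psi(0)|^2/(10^{-3}\,\mathrm{GeV}^6)$. The continuum cross section is $6\times10^{-3}h^2$ ab. The $\Upsilon(2S)$ and $\Upsilon(3S)$ branching fractions are $7\times10^{-9}h^2$ and $8\times10^{-9}h^2$.

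The absolute $\Xi_{cc}$ rates are only order-of-magnitude estimates, for three reasons.

1. **Wave functions.** The rates scale as $\lambda^2|\psi_d|^4$. The alternative $|\psi_d|^2\simeq0.022\ \mathrm{GeV}^3$ quoted in Ref. [3] lowers them by a factor of 3. Using $|\psi_\ell|^2=f_D^2M_D/12$, with $f_D=212$ MeV and a soft coupling of 0.5, gives $\lambda\simeq0.33$ and lowers them by a factor of 7. The total $\Upsilon(1S)$ branching fraction then ranges from $6\times10^{-7}$ to $1.4\times10^{-5}$.
2. **The light quark.** The gluon that creates the light pair has a virtuality of only about 1 GeV$^2$. The constituent model also overestimates $D_L^*\bar D_L^*$ production [10, 13]. The $z\to0$ row of Table I indicates how much the individual channels depend on this model.
3. **Higher orders.** Relativistic corrections reduce the diquark rate by a factor near 3 in Ref. [5]. Loop corrections are also omitted. For the resonant amplitude they include terms of relative order $\alpha_s/z$, which need not be small.

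### B. Differential distributions

Each channel has the distribution

$$
\frac{d\sigma}{d\cos\theta}=\frac{3\sigma}{2(3+A)}\,(1+A\cos^2\theta),\qquad A=\frac{rT-L}{rT+L}. \tag{17}
$$

The transverse-momentum and rapidity distributions follow from $p_t=\frac12\beta\sqrt s\sin\theta$ and $\tanh y=\beta\cos\theta$. The coefficient $A$ does not depend on the wave functions at the origin.

**Table III.** Angular coefficient $A$ for $ccu$ pairs.

| | $\Xi_{cc}\bar\Xi_{cc}$ | Mixed | $\Xi_{cc}^*\bar\Xi_{cc}^*$ |
|---|---|---|---|
| Continuum, $z=0.1$ | $-0.04$ | $-0.46$ | $-0.26$ |
| Continuum, $z\to0$ | $-0.22$ | $-0.37$ | $-0.25$ |
| $\Upsilon(1S)$ | $+0.35$ | $+0.08$ | $+0.38$ |

The diquark calculation gives a single value, $A=-0.27$. The baryon channels differ from one another, and $A$ has the opposite sign on the resonance. The mixed channel is also a useful discriminant: it makes up about a quarter of the continuum rate but only 4% of the resonant rate.

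## IV. SUMMARY

Equations (7) and (9) give the complete leading-order amplitude for exclusive production of an S-wave baryon pair, in the continuum and on the $\Upsilon$ resonances, for arbitrary constituent masses and spins. They reproduce the massless QCD kernels, the known equal-mass decay distribution and superflavor factorization in the appropriate limits.

For doubly charmed baryons, creating the light quark pair lowers the continuum estimate to about 0.1 fb per charge state. Three-gluon annihilation on the $\Upsilon(1S)$ is about three orders of magnitude more productive per unit luminosity. The existing narrow-resonance samples may each contain from tens to about a thousand pairs. At an illustrative reconstruction probability of $10^{-3}$, these are too few for an observation. A dedicated sample of $10^9$–$10^{10}$ $\Upsilon(1S)$ decays would be a much more efficient way to search than continuum running.
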